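\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{On the Love numbers of a Schwarzschild black hole in a quadrupolar tide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 83C57; Secondary 83C25}

\begin{abstract}
We show that a Schwarzschild black hole has a nonzero static response to
quadrupolar tides. It appears at fifth order for a non-axisymmetric electric
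tide, and at third order for linearly independent electric and magnetic tides.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Consider a Schwarzschild black hole in a time-independent external
gravitational field. The leading part of such a field is the quadrupolar tide,
given by two traceless symmetric $3\times3$ matrices $E$ (electric) and $B$
(magnetic). The Love numbers measure the multipole moments induced by the tide.
They vanish at linear order \cite{BP,DN,KS} and at quadratic order
\cite{RSSV,IRSSV}. For axisymmetric electric tides they vanish at every order
\cite{Gu,CHSSW,KR}. See \cite{RSS} for a review.

Parra-Martinez--Podo \cite{PP} observed that the field of a point mass without
tidal couplings has a symmetry which reverses the sign of the mass. Under an
analyticity assumption, they deduced that all static Love numbers vanish, both
electric and magnetic. Recently Bucciotti \cite{Bu} found a nonzero cubic
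response to an electric octupole. Further cubic Love numbers were obtained by
Zhang \cite{Zh}, and in \cite{Or} such responses are related to logarithms at
infinity and to integrals over the interior of the black hole.

As far as we know, it has remained open whether the black hole responds to the
quadrupolar tide itself. For an electric quadrupole no cubic calculation can
decide this. The first coupling which is invisible to axisymmetric solutions is
$(\tr E^2)^3-6(\tr E^3)^2$ \cite{CHSSW,PP}, and it belongs to the fifth order
of perturbation theory.

In this article we show that the response is not zero. The induced quadrupole
moments are $-\frac34$ times the gradient of
\begin{equation}\label{eq:W4}
W_4=-\frac{1024}{42525}
\Big(30\big(\tr E^2\,\tr B^2-(\tr EB)^2\big)+19\tr\big([E,B]^2\big)\Big)
\end{equation}
at third order and, when $B=0$, of
\begin{equation}\label{eq:W6}
W_6=-\frac{2^{13}\cdot29}{3^8\cdot11\cdot13}
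\Big((\tr E^2)^3-6(\tr E^3)^2\Big)
\end{equation}
at fifth order. Moreover, no correction of the tide by higher order terms, of
any multipole type, removes the response (Theorem \ref{thm:main}). We work with
formal power series in the strength of the tide, and we detect the response as
the failure of the symmetry of \cite{PP} (Definition \ref{def:response}).

Section 2 sets up the equations and the notion of response. In Section 3 we
prove that, at every order, the absence of response is equivalent to
polynomiality in the radial coordinate (Theorem \ref{thm:poly}), and we
introduce an action for polynomial fields. In Section 4 we compute $W_4$ and
$W_6$ as values of this action. Section 5 contains the main theorem. The third
order solution and the arithmetic for $W_6$ are given in the appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tidal deformations of the Schwarzschild metric}

\subsection{Stationary vacuum equations}
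Write a stationary metric as $-V(dt+A)^2+V^{-1}\gamma$, and let $\chi$ be the
twist potential, $d\chi=V^2*_\gamma dA$. Define $U$ and $w$ by
$V+i\chi=e^{2U}(1+i\sinh2w)/\cosh2w$. The vacuum equations \cite{Ge} become
\begin{equation}\label{eq:vac}
\begin{split}
&\operatorname{Ric}(\gamma)=2(\cosh^2 2w\,dU^2+dw^2),\\
&\dv_\gamma(\cosh^2 2w\,dU)=0,\qquad
\Delta_\gamma w=\sinh4w\,|dU|_\gamma^2 .
\end{split}
\end{equation}
Let $\sigma$ be the round metric of the unit sphere $S^2\ni n$. The
Schwarzschild solution of mass $1$ is
\[
U=U_0:=\frac12\log\frac{x-1}{x+1},\qquad w=0,\qquad \gamma=dx^2+X\sigma,
\]
where $x=r-1$ and $X=x^2-1$. Its horizon is $x=1$ and its singularity is
$x=-1$. We deform it by putting
\begin{equation}\label{eq:ansatz}
U=U_0+u,\qquad
\gamma=e^{2\nu}dx^2+Xh_{ij}(d\theta^i+\beta^idx)(d\theta^j+\beta^jdx).
\end{equation}
The unknown $\Phi=(u,w,\nu,\beta,h-\sigma)=\sum_{k\ge1}\ep^k\phi_k$ is a formal
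series. Each $\phi_k$ is a finite sum of scalar, vector and tensor spherical
harmonics multiplied by functions of $x$. Unless a subscript says otherwise,
$\nabla$, $\dv$ and $\Delta$ refer to $\sigma$. The traceless part of a tensor
on $S^2$ is denoted by ${}^\circ$.

\begin{definition}
A field is \emph{regular} if its coefficient functions are analytic on
$[1,\infty)$ and $u,w,\nabla\nu$ vanish at $x=1$. It is \emph{polynomial} if
they are polynomials and $u,w,\nabla\nu$ vanish at $x=\pm1$. A
\emph{deformation} is a regular solution $\Phi$ of \eqref{eq:vac}.
\end{definition}

Regularity expresses that $x=1$ is a nondegenerate Killing horizon, with
constant surface gravity. A \emph{gauge transformation} is the exponential of a
vector field $X^2\xi\,\partial_x+\zeta=O(\ep)$, where $\zeta$ is tangent to
$S^2$. It preserves \eqref{eq:ansatz}. It also preserves regularity
(resp.\ polynomiality) when $\xi,\zeta$ are analytic (resp.\ polynomial). At
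its lowest order it acts by
\begin{equation}\label{eq:gauge}
\delta u=X\xi,\quad \delta\nu=(X^2\xi)_x,\quad
\delta\beta=\zeta_x+X\nabla\xi,\quad \delta h=2xX\xi\sigma+L_\zeta\sigma .
\end{equation}

\subsection{The normal gauge}
By \eqref{eq:gauge} we can arrange $u=\beta=0$ order by order. We call this the
\emph{normal gauge}; in the static case it is that of Israel \cite{Is}. Put
$N=e^\nu$, $\kappa=\frac12h^{-1}h_x$ and
$\vartheta=\partial_x\log\cosh^2 2w$. Then \eqref{eq:vac} consists of the
evolution equations
\begin{equation}\label{eq:evol}
\begin{split}
&X\big(\tr\kappa_x+\tr(\kappa^2)-\nu_x\tr\kappa+2w_x^2\big)-2x\vartheta
 +\frac{2\sinh^2 2w}{X}+N\Delta_hN=0,\\
&(Xw_x)_x-\vartheta Xw_x+N\dv_h(Ndw)-\frac{\sinh4w}{X}=0,\\
&\tr\kappa=\nu_x-\vartheta,\qquad
(X\kappa^\circ)_x-\vartheta X\kappa^\circ
 +\big(h^{-1}(N\nabla_h^2N+2N^2dw^2)\big)^\circ=0
\end{split}
\end{equation}
and the constraints
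\begin{align}
&\dv_h\big(N^{-1}(X\kappa-x-X\tr\kappa)\big)=2N^{-1}Xw_x\,dw,\label{eq:mom}\\
&1+x\tr\kappa+X(\det\kappa-w_x^2)-\frac{\sinh^2 2w}{X}
 =N^2(K_h-|dw|_h^2),\label{eq:ham}
\end{align}
where $K_h$ is the Gauss curvature. The first equation of \eqref{eq:evol} is
the $xx$-component of the Ricci equation. Let
\[
\D=\partial_xX\partial_x-\frac4X+\Delta .
\]
At order $k$, \eqref{eq:evol} reads
\begin{equation}\label{eq:orderk}
\begin{aligned}
&X\partial_x^2\nu_k+\Delta\nu_k=Xs_1, &&\D w_k=Xs_2,\\
&\tfrac12\partial_x\tr h_k=\partial_x\nu_k+s_3,\qquad
&&\tfrac12\partial_x(X\partial_xh_k^\circ)+(\nabla^2\nu_k)^\circ=s_4 .
\end{aligned}
\end{equation}
The $s_i$ depend on the lower orders only. They are analytic on $[1,\infty)$ if
the lower orders are regular, and polynomial if the lower orders are
polynomial.

The next lemma is a perturbative version of the construction of vacuum metrics
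from horizon data (cf.\ \cite{Mo}).

\begin{lemma}\label{lem:ext}
A regular solution modulo $\ep^k$ extends to a deformation. In the normal
gauge, each coefficient of a deformation is, for large $x$, a polynomial in
$\log x$ whose coefficients are convergent Laurent series in $1/x$.
\end{lemma}

\begin{proof}
Work in the normal gauge. For each spherical harmonic, the equations for
$\nu_k/X$ and $w_k/X$ in \eqref{eq:orderk} have exponents $0,-1$ and $0,-2$ at
$x=1$. So they have unique analytic solutions with any prescribed values at
$x=1$. The other two equations then give an analytic $h_k$ with any prescribed
value at $x=1$. We take this value to be $2\psi\sigma$. It contributes
$-(\Delta+2)\psi$ to $K_h$, so we can satisfy \eqref{eq:ham} at $x=1$ except in
harmonic degree one. That component is corrected by adding $XY$ to $\nu_k$,
with $Y$ of degree one. The constraint \eqref{eq:mom} holds at $x=1$ because
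$\nabla\nu=0$ there.

The error in the Ricci equation at order $k$ now has the form
$2\alpha\,dx+\tau X\sigma$, with $\alpha$ a one-form on $S^2$. We have just
arranged that $X\alpha$ and $X\tau$ vanish at $x=1$. The Bianchi identity gives
$(X\alpha)_x=0$ and $(X\tau)_x=\dv\alpha$. Hence $\alpha=\tau=0$.

The second assertion follows by induction, since $x=\infty$ is a regular
singular point of \eqref{eq:orderk}.
\end{proof}

\subsection{Tidal response}
Let $\iota$ be the operation which pulls a field back by
$(x,n)\mapsto(-x,-n)$ and changes the signs of $u$ and $w$. We let it act on
the expansions of Lemma \ref{lem:ext} by leaving the symbol $\log x$ unchanged.
It is a symmetry of the equations.

\begin{definition}\label{def:response}
A deformation $\Phi$ has \emph{no response through order $m$} if, in the normal
gauge, $\iota\Phi$ agrees modulo $\ep^{m+1}$ with the expansion of some
deformation. Otherwise it has a \emph{response of order at most $m$}.
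\end{definition}

\begin{remark}
When the mass $M$ is restored, $\iota$ is the inversion of the Ernst potential
$V+i\chi$ combined with $M\mapsto-M$, up to a change of coordinates. This is
the symmetry of \cite{PP}. It carries the field of a point mass without tidal
couplings to the field of such a point mass in another tide. A response in the
above sense therefore distinguishes the black hole from a body whose Love
numbers all vanish. The definition involves neither a regularization nor a
nonlinear definition of the tidal moments.
\end{remark}

We call $\Phi$ \emph{symmetric} if $\iota\phi_k=(-1)^k\phi_k$ for all $k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomiality and the action}

\subsection{Polynomiality}
At second order, polynomial solutions were found in \cite{RSSV,IRSSV}. The
following statement holds at every order.

\begin{theorem}\label{thm:poly}
A deformation in the normal gauge has no response through order $m$ if and only
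if $\phi_1,\dots,\phi_m$ are polynomial.
\end{theorem}

\begin{proof}
If they are polynomial, then $\iota\Phi$ is a regular solution modulo
$\ep^{m+1}$, and Lemma \ref{lem:ext} applies.

For the converse, let $k\le m$ and assume that $\phi_1,\dots,\phi_{k-1}$ are
polynomial. Consider harmonics of degree $\ell$. Let $P_\ell$ be the Legendre
polynomial and $L=\partial_xX\partial_x-\ell(\ell+1)$. For a function $y(x)$ we
have
\[
\big(X\partial_x^2-\ell(\ell+1)\big)(Xy')=X(Ly)',\qquad \D(Xy'')=X(Ly)'' .
\]
The space $L\,\R[x]$ is spanned by the $P_j$ with $j\neq\ell$, and
\[
L\big(P_\ell\log(x+1)\big)=P_\ell+2(x-1)P_\ell'
\]
has degree exactly $\ell$. So every polynomial is of the form $Ly$ with
$y\in\R[x]+\R P_\ell\log(x+1)$. This gives regular solutions of the first two
equations of \eqref{eq:orderk}. The regular homogeneous solutions are spanned
by
\begin{equation}\label{eq:hom}
\begin{split}
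\nu&:\quad XP_\ell'\ \ (\ell\ge1),\qquad 1,\ x\ \ (\ell=0);\\
w&:\quad XP_\ell''\ \ (\ell\ge2),\qquad
\frac{(x-1)(x+2)}{x+1}\ \ (\ell=1),\qquad \frac{x-1}{x+1}\ \ (\ell=0).
\end{split}
\end{equation}
Hence each component of $\nu_k$ and $w_k$ has the form
\begin{equation}\label{eq:form}
y_0(x)+y_1(x)\log(x+1),\qquad y_0\in\R[x,(x+1)^{-1}],\quad y_1\in\R[x].
\end{equation}
Up to sign, $\iota$ takes \eqref{eq:form} to the expansion of
$y_0(-x)+y_1(-x)\log(x-1)$. By assumption this function is analytic at $x=1$.
Thus $y_1=0$ and $y_0$ is a polynomial.

Now \eqref{eq:orderk} shows that $X\partial_xh_k$ is a polynomial, and it
vanishes at $x=1$. So $h_k$ is also of the form \eqref{eq:form}, and the same
argument applies to it. Finally, the conditions at $x=-1$ are the conditions at
$x=1$ for $\iota\Phi$.
\end{proof}

Let $\PP$ be the space of polynomial fields with $\nu=0$ at $x=\pm1$.

\begin{remark}\label{rem:norm}
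A polynomial solution can be moved into $\PP$ by two symmetries of
\eqref{eq:vac}, both of which preserve polynomiality. A rescaling of $\gamma$
shifts the constants $\nu|_{x=\pm1}$ by equal amounts. A translation of $U$,
compensated by the flow of $X\partial_x$, shifts them by opposite amounts.
\end{remark}

\begin{lemma}\label{lem:parity}
1. An $\iota$-invariant solution in $\PP$ of the linearized equations is of the
form \eqref{eq:gauge} with polynomial $\xi,\zeta$.

2. Let $k$ be even. A symmetric solution in $\PP$ modulo $\ep^k$ extends to a
symmetric solution in $\PP$ modulo $\ep^{k+1}$.
\end{lemma}

\begin{proof}
In both cases we may pass to the normal gauge. This is compatible with $\iota$
if $\zeta$ is obtained by integration from $x=0$.

1. Among \eqref{eq:hom}, only $XP_\ell'$ and $XP_\ell''$ occur in $\PP$. After
multiplication by a harmonic of degree $\ell$ they are odd under $\iota$. So
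$\nu=w=0$. By \eqref{eq:orderk} and \eqref{eq:ham}, the variation of $h$ is
independent of $x$ and does not change $K_h$. On $S^2$ it is therefore of the
form $L_\zeta\sigma$.

2. In harmonic degree $\ell$, the operators $X\partial_x^2+\Delta$ and $\D$ act
triangularly on $X\R[x]$ and preserve parity. Their diagonal entries vanish
only in the degrees $\ell+1$ and $\ell$, respectively. By symmetry, $s_1$ has
the parity of $\ell$ and $s_2$ has that of $\ell+1$. So in the proof of Lemma
\ref{lem:ext} we can take $\nu_k$ and $w_k$ to be polynomials divisible by $X$.

Then $X\partial_xh_k^\circ$ is a polynomial. By \eqref{eq:mom}, its value at
$x=-1$ is a traceless divergence-free symmetric tensor on $S^2$, hence zero.
Therefore $\phi_k\in\PP$. Replace $\phi_k$ by $\frac12(\phi_k+\iota\phi_k)$.
\end{proof}

\subsection{The action}\label{sec:action}
Let $\av{\ }$ denote the mean value over $[-1,1]\times S^2$. For general
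$\beta$ put $D=\partial_x-\beta\cdot\nabla$,
$\kappa=\frac12h^{-1}(h_x-L_\beta h)$ and $\mu=(\det h/\det\sigma)^{1/2}$. For
$\Phi$ with coefficients in $\PP$, define
\begin{equation}\label{eq:action}
\begin{split}
I(\Phi)=\Big\langle
&\mu e^{\nu}\big(K_h-|dw|_h^2-\cosh^2 2w\,|du|_h^2\big)-1-(x\mu)_x\\
&+\mu e^{-\nu}\Big(1+x\tr\kappa+X\det\kappa-2Du-X(Du)^2\\
&\hspace{45pt}-X(Dw)^2-\frac{\sinh^2 2w}{X}(1+XDu)^2\Big)\Big\rangle .
\end{split}
\end{equation}
The integrand is a polynomial in $x$ at each order. By the Gauss equation it
equals, up to a divergence and a constant,
\[
\big(\tfrac12\operatorname{Scal}(\gamma)-\cosh^2 2w\,|dU|_\gamma^2
-|dw|_\gamma^2\big)\sqrt{\det\gamma/\det\sigma}.
\]
So its Euler--Lagrange equations are \eqref{eq:vac}. The boundary term of the
first variation is $x(e^{-\nu}-1)\delta\mu-2\mu e^{-\nu}\delta u$, which
vanishes at $x=\pm1$. Hence $\Phi$ solves \eqref{eq:vac} modulo $\ep^k$ if and
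only if $dI(\Phi)=O(\ep^k)$. We also have $I(0)=0$ and $I\circ\iota=I$.

Let $J$ be the linearization at $0$ of the Euler--Lagrange expressions.
Lagrange's identity gives an antisymmetric bilinear differential expression
$\Omega$, the Wronskian, such that
\begin{equation}\label{eq:lagrange}
\partial_x\Omega(\phi,\phi')
=\frac1{4\pi}\int_{S^2}(\phi'\cdot J\phi-\phi\cdot J\phi').
\end{equation}
By the above form of the boundary term, $\Omega$ vanishes at $x=1$ for regular
fields with $\nu|_{x=1}=0$. If $J\phi'=0$ and $\phi$ is of the form
\eqref{eq:gauge}, then $\Omega(\phi,\phi')=0$. Indeed, it is independent of
$x$, and $\xi,\zeta$ may be cut off in $x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadrupolar tides and $W_4$, $W_6$}

\subsection{The Regge--Wheeler gauge}
For computations we take
\[
h=e^{2\psi}\sigma,\qquad \dv\beta=0,
\]
which is a nonlinear form of the gauge of \cite{RW}, and we use $\psi$ as a
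variable in place of $h$. Put $\eta=\psi_x+2u/X$ and
$S=\frac12L_\beta\sigma$, and suppose that $\beta=O(\ep^3)$. Modulo $\ep^3$,
and modulo $\ep^4$ if $w=0$, the equations for $U$ and $\gamma$ are
\begin{align}
&\partial_x\big(e^{2\psi-\nu}\cosh^2 2w\,(1+Xu_x)\big)
 +\dv(e^\nu\cosh^2 2w\,\nabla u)=0,\label{eq:R1}\\
&\nabla\eta-\Big(\frac xX+\psi_x\Big)\nabla\nu+2u_x\nabla u+2w_x\nabla w
 +\dv S=0,\label{eq:R2}\\
&(\nabla^2\nu-2\,d\psi\,d\nu+2\,du^2+2\,dw^2)^\circ=(XS)_x,\label{eq:R3}\\
&e^{2\nu-2\psi}\big(1-\Delta\psi-|\nabla u|^2-|\nabla w|^2\big)\label{eq:R4}\\
&\qquad=1+2x\psi_x-2u_x+X(\psi_x^2-u_x^2-w_x^2)-4w^2/X .\nonumber
\end{align}
Here $d$ is the differential on $S^2$ and products of one-forms are symmetric.
The one remaining component of the Einstein equation follows from the Bianchi
identity.

In harmonic degree $\ell\ge2$, a linearized solution is brought into this gauge
by a unique transformation \eqref{eq:gauge}. It then satisfies
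\begin{equation}\label{eq:linear}
\nu=\eta=\beta=0,\qquad \D u=\D w=0 .
\end{equation}

For $\beta=0$, an integration by parts in \eqref{eq:action} gives
\begin{equation}\label{eq:IRW}
\begin{split}
I={}&\big\langle e^\nu(1-\Delta\psi-|\nabla u|^2)-1\big\rangle\\
&+\big\langle e^{2\psi-\nu}\big(X\eta^2-Xu_x^2-4u^2/X+(x-2u)\nu_x\big)
 \big\rangle\\
&-\big\langle e^\nu\big(|\nabla w|^2+\sinh^2 2w\,|\nabla u|^2\big)\big\rangle\\
&-\big\langle e^{2\psi-\nu}\big(Xw_x^2+\sinh^2 2w\,(1+Xu_x)^2/X\big)
 \big\rangle .
\end{split}
\end{equation}
The quadratic part of $I$, with $\beta$ included, is
\begin{equation}\label{eq:I2}
\begin{split}
I_2=\big\langle &u\D u+w\D w+X\eta^2-\tfrac12X|S|^2\\
&+\nu^2-\nu\big((\Delta+2)\psi+2x\psi_x-2u_x\big)\big\rangle .
\end{split}
\end{equation}

Let $\Phi$ be a solution in $\PP$ through order $j$, and let $\Phi_{<j}$ be its
truncation below order $j$. Then
$dI(\Phi_{<j})\phi_j=-2\ep^jI_2(\phi_j)+O(\ep^{j+1})$. By Taylor's formula,
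\begin{equation}\label{eq:wigner}
[\ep^{2j}]\,I(\Phi)=[\ep^{2j}]\,I(\Phi_{<j})-I_2(\phi_j).
\end{equation}
This is the usual $(2n+1)$-rule of variational perturbation theory.

\subsection{Polynomial solutions}
For traceless symmetric matrices $E,B$ put
\[
Z=n\cdot En,\quad f=n\cdot E^2n,\quad p=\tr E^2,\quad q=\tr E^3,\quad
g=n\cdot Bn .
\]
The ring $\mathbb{Q}[Z,f,p,q]$ is closed under $\Delta$ and under scalar
products of gradients. Indeed, the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:ring}
\begin{split}
&\Delta Z=-6Z,\qquad \Delta f=2p-6f,\qquad |\nabla Z|^2=4(f-Z^2),\\
&\nabla Z\cdot\nabla f=2pZ+\tfrac43q-4Zf,\qquad
|\nabla f|^2=2pf+\tfrac43qZ-4f^2 .
\end{split}
\end{equation}
We will often use the axisymmetric matrix
$E_0=\operatorname{diag}(-\frac12,-\frac12,1)$. For it $Z=P_2(n_3)$,
$f=\frac12(Z+1)$, $p=\frac32$ and $q=\frac34$.

\begin{definition}
Let $\phi_{E,B}$ be the linearized solution
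\[
u=XZ,\qquad \psi=-2xZ,\qquad w=Xg,\qquad \nu=\beta=0 .
\]
A deformation has the \emph{quadrupolar tide} $(E,B)$ if $\phi_1$ is gauge
equivalent to $\phi_{E,B}$. No condition is imposed on $\phi_2,\phi_3,\dots$.
\end{definition}

Note that $\iota\phi_{E,B}=-\phi_{E,B}$. Define
\begin{equation*}
\begin{aligned}
a&=\tfrac13(-2Z^2-4f+4p), & b&=\tfrac13(-13Z^2+16f-2p),\\
c&=\tfrac8{27}(14Z^2-8f-p), & d&=a-2Z^2,\\
\tilde b&=\tfrac13(5Z^2-8f+2p),\qquad &
\tilde c&=\tfrac4{27}(-5Z^2+26f-8p).
\end{aligned}
\end{equation*}

\begin{lemma}\label{lem:sol}
1. The field $\ep\phi_{E,B}$ extends to a symmetric solution $\Phi^{(2)}$ in
$\PP$ through order $2$. Its second order term has $\beta_2=0$ and is the sum
of three parts. The part quadratic in $E$ is
\begin{equation}\label{eq:second}
u_2=xXb,\qquad \nu_2=X^2a,\qquad \psi_2=\tfrac14X^2d-Xb+c,\qquad \eta_2=xXd .
\end{equation}
The part quadratic in $B$ is obtained from \eqref{eq:second} by replacing
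$E,b,c$ with $B,\tilde b,\tilde c$. The mixed part is
$w_2=48xX(\Delta+12)^{-1}(Zg)$.

2. If $B=0$, then $\Phi^{(2)}$ extends to a symmetric solution $\Phi^{(3)}$ in
$\PP$ through order $3$, which depends polynomially on $E$.
\end{lemma}

\begin{proof}
1. We have $(\nabla^2f)^\circ=(\frac12dZ^2-Z\nabla^2Z)^\circ$, and hence
$(\nabla^2a+2\,dZ^2)^\circ=0$. This is \eqref{eq:R3}. Equation \eqref{eq:R2} is
the definition of $d$. Equations \eqref{eq:R1} and \eqref{eq:R4} reduce to
\begin{equation}\label{eq:ids}
\begin{aligned}
&(\Delta+2)d=32Z^2-4|\nabla Z|^2,\\
&(\Delta+12)b=2d+40Z^2,\qquad &&(\Delta+2)c=8b-40Z^2,\\
&(\Delta+12)\tilde b=2d-8Z^2, &&(\Delta+2)\tilde c=8\tilde b,
\end{aligned}
\end{equation}
and these follow from \eqref{eq:ring}. By \eqref{eq:IRW}, the equation for
$w_2$ is $\D w_2=48xXZg$. For a function $Y$ on $S^2$ we have
$\D(xXY)=xX(\Delta+12)Y$. Since $Zg$ has components of degree $0,2,4$ only,
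this gives the stated $w_2$.

2. See Appendix \ref{app:third}.
\end{proof}

Since these solutions are symmetric, the action is even in $\ep$ on them. We
define $W_4(E,B)$ and $W_6(E)$ by
\[
I(\Phi^{(2)})=\ep^4W_4+O(\ep^6),\qquad I(\Phi^{(3)})=\ep^6W_6+O(\ep^8).
\]
Lower powers of $\ep$ are absent because $dI(\Phi^{(j)})=O(\ep^{j+1})$.

\subsection{Values of the action}

\begin{proposition}\label{prop:W}
$W_4$ and $W_6$ are given by \eqref{eq:W4} and \eqref{eq:W6}.
\end{proposition}

\begin{proof}
All integrals over $x$ reduce to
\begin{equation}\label{eq:moments}
\av{X^k}=(-1)^k\frac{(2k)!!}{(2k+1)!!}.
\end{equation}
The polynomial $W_4$ is even in $B$, and $W_4(E,0)=0$ by part 2 of Lemma
\ref{lem:sol}.

Next consider $W_4(0,B)$. Writing $Z$ for $g$ for the moment, we get from
\eqref{eq:wigner}
\begin{equation*}
\begin{split}
315\,W_4(0,B)=\big\langle &768Z^4-24\tilde b(\Delta+12)\tilde b+16d^2+128a^2\\
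&-a(128|\nabla Z|^2+640Z^2)\big\rangle .
\end{split}
\end{equation*}
In the degrees $0,2,4$, the components of $(a,d,\tilde b,|\nabla Z|^2)$ are
those of $Z^2$ multiplied by
\[
(6,4,0,6),\qquad(-3,-5,-3,3),\qquad(-\tfrac23,-\tfrac83,\tfrac53,-4).
\]
The squared norms of the components of $Z^2$ are in the ratio $49:20:36$. So
$W_4(0,B)$ is a multiple of
$-2816\cdot49+4096\cdot20+\frac{4672}3\cdot36=0$.

It remains to find the part $W_{2,2}$ of bidegree $(2,2)$. The part of $\phi_2$
quadratic in $B$ does not contribute to it, because \eqref{eq:second} solves
the equations. We insert the other parts into the last two lines of
\eqref{eq:IRW} and use $|\nabla g|^2=\frac12\Delta g^2+6g^2$. The result is
\[
W_{2,2}=-\frac{128}{315}\Big\langle\frac{80p-79Z^2-158f}{3}\,g^2
+432\,Zg\,(\Delta+12)^{-1}(Zg)\Big\rangle .
\]
No nonzero quadratic form vanishes on all rotations of $E_0$. Indeed, the
symmetric square of the space of traceless symmetric matrices is the sum of the
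representations of degree $0,2,4$, and $Z^2$ has a nonzero component in each of
them. So we may take $E=E_0$. Then $W_{2,2}$ is diagonal with respect to the
azimuthal number $j$ of $g$. For $\av{g^2}=1$, that is $\tr B^2=\frac{15}2$, we
have
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
j&\av{Zg^2}&\text{squared norms of $Zg$ in degrees }0,2,4&
-\frac{315}{128}W_{2,2}\\\hline
0&\frac27&\frac15,\ \frac4{49},\ \frac{36}{245}&0\\
1&\frac17&0,\ \frac1{49},\ \frac6{49}&1\\
2&-\frac27&0,\ \frac4{49},\ \frac3{49}&20
\end{array}
\]
The bracket in \eqref{eq:W4} takes the values $0$, $\frac94\tr B^2$ and
$45\tr B^2$ in these three cases. This proves \eqref{eq:W4}.

Finally, $W_6$ is an invariant of degree six, hence a linear combination of
$p^3$ and $q^2$. As it is a polynomial, we may evaluate it on complex matrices.
Let $E_1=\operatorname{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$, for which $p=0$ and
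$q=3$. In Appendix \ref{app:W6} we find
\[
W_6(E_0)=0,\qquad W_6(E_1)=\frac{2^{14}\cdot29}{3^5\cdot11\cdot13}.
\]
The corresponding values of $p^3-6q^2$ are $0$ and $-54$, and \eqref{eq:W6}
follows.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $E,B$ be real. If they are linearly independent, then $dW_4(E,B)\ne0$. If
$E$ has three distinct eigenvalues, then $W_6(E)\neq0$.
\end{lemma}

\begin{proof}
The second assertion holds because $p^3-6q^2$ is twice the discriminant of $E$.

A linear substitution of $(E,B)$ multiplies $W_4$ by the square of its
determinant. So we may assume that $E,B$ are orthonormal for the trace form.
Put $C=[E,B]$. Then $dW_4=0$ means
\[
[C,B]=\tfrac{30}{19}E,\qquad [C,E]=-\tfrac{30}{19}B,
\]
and in particular $-\tr C^2=\frac{30}{19}$. Let $0,\pm i\lambda$ be the
eigenvalues of $C$, with $\lambda>0$. Those of $\operatorname{ad}C$ on
symmetric matrices are $ij\lambda$ with $j\in\mathbb Z$, $|j|\le2$. Hence
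$2\lambda^2=\frac{30}{19}=j\lambda$ for an integer $j$. This gives
$j^2=\frac{60}{19}$, which is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The response and the induced quadrupole moments}

Let $m$ be odd and let $\Phi$ be a deformation which is polynomial and
symmetric below order $m$. The part of $\phi_m$ which violates the symmetry at
large $x$ is
\[
\phi^+=\tfrac12(\phi_m+\iota\phi_m).
\]
It solves the linearized equations. By \eqref{eq:linear}, its component of
degree two in the Regge--Wheeler gauge is given by solutions of $\D u=\D w=0$
which are odd in $x$. These are the decaying solutions:
\[
u=\frac{n\cdot Q^En}{x^3}+O(x^{-5}),\qquad
w=\frac{n\cdot Q^Bn}{x^3}+O(x^{-5}).
\]
We call the traceless symmetric matrices $Q^E,Q^B$ the \emph{induced quadrupole
moments} of order $m$.

\begin{theorem}\label{thm:main}
Let $E,B$ be real traceless symmetric matrices.

1. Suppose that $E$ and $B$ are linearly independent. Then every deformation
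with the quadrupolar tide $(E,B)$ has a response of order at most $3$. There is
such a deformation with no response through order $2$ whose induced quadrupole
moments of order $3$ are
\[
(Q^E,Q^B)=-\frac34\Big(\frac{\partial W_4}{\partial E},
\frac{\partial W_4}{\partial B}\Big)\neq(0,0).
\]

2. Suppose that $E$ has three distinct eigenvalues. Then every deformation with
the quadrupolar tide $(E,0)$ has a response of order at most $5$. There is such
a deformation, with $w=0$, which has no response through order $4$ and whose
induced quadrupole moment of order $5$ is
\[
Q^E=-\frac34\frac{\partial W_6}{\partial E}
=\frac{2^{12}\cdot29}{3^6\cdot11\cdot13}
\big(p^2E-6qE^2+2pq\,\mathrm{Id}\big)\neq0 .
\]
Here gradients are taken with respect to the trace form on traceless symmetric
matrices.
\end{theorem}

\begin{proof}
Put $m=3$ and $\Phi=\Phi^{(2)}$ in the first case, and $m=5$ and
$\Phi=\Phi^{(3)}$ in the second. Let $I_3$ be the third derivative of $I$ at
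$0$. Since $I\circ\iota=I$, it vanishes on triples of $\iota$-odd fields.

First we show that a response cannot be avoided. Suppose that a deformation
with the given tide has no response through order $m$. By Theorem
\ref{thm:poly} and Remark \ref{rem:norm}, we obtain $\Phi'$ with coefficients
in $\PP$ such that
\[
dI(\Phi')=O(\ep^{m+1}).
\]
After a polynomial gauge transformation, $\Phi'-\Phi=\ep^2\delta+O(\ep^3)$.
Here $\delta\in\PP$ solves the linearized equations. By part 1 of Lemma
\ref{lem:parity}, a further gauge transformation makes $\delta$ odd under
$\iota$.

Let $m=3$ and take any $\phi'=\phi_{E',B'}$. It lies in the kernel of the
Hessian of $I$ at $0$, so
\[
0=[\ep^3]\,dI(\Phi')\phi'
=[\ep^3]\,dI(\Phi)\phi'+I_3(\phi_{E,B},\delta,\phi').
\]
The last term is zero. Differentiating the definition of $W_4$, we see that the
first term on the right is the derivative of $W_4$ in the direction $(E',B')$.
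Thus $dW_4(E,B)=0$, contrary to Lemma \ref{lem:nonzero}.

Let $m=5$. Then $I(\Phi')=O(\ep^7)$, since its derivative with respect to $\ep$
is $O(\ep^6)$. Taylor's formula gives
\[
I(\Phi')-I(\Phi)=\frac12\big(dI(\Phi)+dI(\Phi')\big)(\Phi'-\Phi)
-\frac{\ep^6}{12}I_3(\delta,\delta,\delta)+O(\ep^7).
\]
We have $dI(\Phi)=O(\ep^4)$. Its coefficient of $\ep^4$ is $\iota$-invariant
because $\Phi$ is symmetric, so it annihilates $\delta$. Also
$I_3(\delta,\delta,\delta)=0$. Hence $I(\Phi)=O(\ep^7)$ and $W_6(E)=0$, again
contrary to Lemma \ref{lem:nonzero}.

Next we compute the induced moments. If $m=5$, extend $\Phi$ through order $4$
by part 2 of Lemma \ref{lem:parity}. In both cases $\Phi$ is now a symmetric
solution in $\PP$ through order $m-1$. Let $\ep^m\rho$ be the leading term of
its Euler--Lagrange expressions. For $\phi'=\phi_{E',B'}$, with $B'=0$ if
$m=5$, we claim that
\begin{equation}\label{eq:grad}
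\av{\rho\cdot\phi'}=\text{the derivative of $W_{m+1}$ in the direction }(E',B').
\end{equation}
For $m=3$ we have used this above. For $m=5$, adding a fixed term of order
$\ep^4$ to $\Phi^{(3)}$ changes $I$ only by $O(\ep^8)$, whatever $E$ is.
Differentiation with respect to $E$ then gives \eqref{eq:grad}.

Extend $\Phi$ to a deformation by Lemma \ref{lem:ext}, keeping $w=0$ if $m=5$.
It has no response through order $m-1$ by Theorem \ref{thm:poly}, and
$J\phi_m=-\rho$. Let $y(x)$ be the mean of $\rho\cdot\phi'$ over $S^2$. It is
an even polynomial, because $\rho$ and $\phi'$ are odd under $\iota$. Only the
component of degree two of $\phi_m$ enters $\Omega(\phi_m,\phi')$, so this
Wronskian vanishes at $x=1$. By \eqref{eq:lagrange},
\[
\Omega(\phi_m,\phi')=-\int_1^xy=\av{\rho\cdot\phi'}-\int_0^xy .
\]
Replacing $\phi_m$ by $\iota\phi_m$ replaces $x$ by $-x$ in this expression.
Therefore $\Omega(\phi^+,\phi')=\av{\rho\cdot\phi'}$.

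On the other hand, $\Omega(\phi^+,\phi')$ may be computed in the
Regge--Wheeler gauge. Let $u,w$ and $u',w'$ be the components of $\phi^+$ and
$\phi'$. By \eqref{eq:linear} and \eqref{eq:I2}, the Wronskian is the mean over
$S^2$ of
\[
2X(u_xu'-uu'_x+w_xw'-ww'_x).
\]
Letting $x\to\infty$ and using
$\av{(n\cdot Qn)(n\cdot E'n)}=\frac2{15}\tr QE'$, we get
\[
\Omega(\phi^+,\phi')=-\frac43\tr(Q^EE'+Q^BB').
\]
Together with \eqref{eq:grad} and Proposition \ref{prop:W}, this gives the
stated moments. They are nonzero by Lemma \ref{lem:nonzero} and the homogeneity
of $W_6$.
\end{proof}

\begin{remark}
In Theorem \ref{thm:main} the component of degree two of $\phi_m$ is not
polynomial. By the proof of Theorem \ref{thm:poly}, it contains a growing tidal
solution multiplied by $\log(x+1)$. So the response comes with a logarithm at
infinity, as in the mechanism described in \cite{Or}.
\end{remark}

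\begin{remark}
We have not treated tides for which $B\ne0$ and $E$ is a multiple of $B$. Nor
have we converted $W_4$ and $W_6$ into Wilson coefficients of a particular
regularization scheme.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The third order solution}\label{app:third}

The $O(3)$-invariant functions of $(E,n)$ which are cubic in $E$ have the basis
\[
Z_3=Z^3,\qquad Z_2=2Zf-\tfrac23pZ,\qquad Z_1=\tfrac23pZ,\qquad Z_0=\tfrac43q .
\]
For $E=E_0$ we have $Z_j=Z^j$. So an identity between such functions holds as
soon as it holds for $E_0$.

Let $v$ be the divergence-free part of $Z\nabla f$. Its curl is the Poisson
bracket $\{Z,f\}$. For diagonal $E$ this is a multiple of $n_1n_2n_3$, so it is
a harmonic of degree three. The third order term of $\Phi^{(3)}$ is
\begin{gather*}
u_3=X^3F_3+X^2F_2+XF_1,\qquad \nu_3=xX^2G,\qquad \beta_3=-\tfrac83X^2v,\\
\eta_3=X^2H_2+XH_1,\qquad \psi_3=\int_0^x(\eta_3-2u_3/X)\,dx,
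\end{gather*}
with the coefficients of Table \ref{tab:third}. It lies in $\PP$ and is odd
under $\iota$.

\begin{table}[ht]
\[
\begin{array}{|c|rrrr|}\hline
 &Z_3&Z_2&Z_1&Z_0\\\hline
G  &16/3&-4/3&-16/3&4/3\\
H_2&238/9&-14&-46/3&14/9\\
H_1&68/3&-12&-12&4/3\\
F_3&-4/3&1/3&1&0\\
F_2&170/9&-4/3&-26/3&4/9\\
F_1&1504/81&-4/27&0&-28/81\\\hline
R_3&0&-26/3&64/3&4/3\\
R_2&-4124/9&712/3&132&32/9\\
R_1&-3976/9&1880/9&1064/9&8/3\\
T_2&476/3&-268/3&-76/3&8\\
T_1&-992/3&176&96&0\\
T_0&-2816/9&1024/9&832/9&0\\\hline
\end{array}
\]
\caption{Coefficients of the third order solution and of its sources}
\label{tab:third}
\end{table}

On $S^2$, a vector field is determined by its divergence and its curl, and a
traceless symmetric tensor by its divergence. We first check the curls. Modulo
gradients, the third order part of $2u_x\nabla u-\psi_x\nabla\nu$ is
$2X^2Z\nabla(a-b)\equiv-\frac{40}3X^2v$, while $\dv S_3=-5\beta_3$. So the curl
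of \eqref{eq:R2} holds. For functions $Y,Y'$ on $S^2$ we have
\[
\dv(dY\,dY')^\circ=\tfrac12(\Delta Y\,dY'+\Delta Y'\,dY).
\]
It follows that the curl of the divergence of either side of \eqref{eq:R3} is
$80xX^2\{Z,f\}$.

The remaining conditions are $O(3)$-invariant scalar equations, so we may take
$E=E_0$. With primes denoting $d/dZ$, we then have
\[
|\nabla Z|^2=2+2Z-4Z^2,\qquad \Delta Y=|\nabla Z|^2Y''-6ZY' .
\]
Equations \eqref{eq:R3} and \eqref{eq:R2} become
\begin{gather*}
(2Z+1)G''+G'=-4(2Z+1)(a+b)',\\
H_2'=G'-2Za'-4Zb'-6b,\qquad H_1'=G'-4Zb'-4b .
\end{gather*}
Equation \eqref{eq:R1} becomes $\D u_3=X^3R_3+X^2R_2+XR_1$, that is,
\begin{align*}
(\Delta+42)F_3&=R_3:=13Za+14Z^3-\nabla Z\cdot\nabla a,\\
(\Delta+20)F_2+32F_3&=R_2:=5G-2H_2+Z(4a+32b-4\Delta b+56Z^2),\\
(\Delta+6)F_1+12F_2&=R_1:=4G-2H_1+Z(16b-4\Delta b-12c+48Z^2).
\end{align*}
Equation \eqref{eq:R4} becomes
\[
(\Delta+2)\psi_3+2x\partial_x\psi_3-2\partial_xu_3=-x(X^2T_2+XT_1+T_0),
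\]
where
\begin{gather*}
T_2=-2G+Z(6a-12b+52Z^2)+2\nabla Z\cdot\nabla b,\\
T_1=Z\big(16b-4\Delta b+\tfrac{256}3Z^2\big),\qquad
T_0=Z\big(32b-24c-\tfrac{224}3Z^2\big).
\end{gather*}
These are identities between cubic polynomials in $Z$, and the entries of Table
\ref{tab:third} satisfy them.

\section{$W_6(E_0)$ and $W_6(E_1)$}\label{app:W6}

We use \eqref{eq:wigner} with $j=3$. By \eqref{eq:moments}, the numbers
$45045\av{X^k}$ for $k=1,\dots,6$ are
\[
-30030,\quad 24024,\quad -20592,\quad 18304,\quad -16640,\quad 15360 .
\]
On $\Phi^{(2)}$ we have
\begin{align*}
X\eta^2-Xu_x^2-4u^2/X={}&-4X(X+2)Z^2\ep^2-4xX(3X+4)Zb\,\ep^3\\
&+\big(x^2X^3d^2-X(9X^2+16X+8)b^2\big)\ep^4 .
\end{align*}
Insert this into \eqref{eq:IRW}, eliminate $\Delta b,\Delta c,\Delta d$ by
\eqref{eq:ids}, put $a=d+2Z^2$, and integrate over $x$. We obtain
\[
[\ep^6]\,I(\Phi^{(2)})=\frac{16}{45045}\av{\Psi-104\,a|\nabla b|^2},
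\]
where
\begin{align*}
\Psi={}&-640d^3-5032d^2Z^2-11984\,d\,Z^4-\tfrac{8384}3Z^6\\
&+b\,(2288d^2+8736\,d\,Z^2+1664Z^4)-b^2(4108d+4992Z^2)+3432b^3\\
&+c\,(1430d^2+5720\,d\,Z^2+27456Z^4-6864bd-13728bZ^2+5148b^2)\\
&+3003c^2(4Z^2-d).
\end{align*}
By \eqref{eq:I2} and Appendix \ref{app:third},
$I_2(\phi_3)=A_u+A_\eta+A_\nu+A_\beta$ with
\begin{align*}
A_u&=\sum_{i,j=1}^3\av{X^{i+j}}\av{F_iR_j},\qquad
A_\eta=\sum_{i,j=1}^2\av{X^{i+j+1}}\av{H_iH_j},\\
A_\nu&=\frac{104}{45045}\av{G\,(16G+16T_2-22T_1+33T_0)},\\
A_\beta&=-\frac52\av{X|\beta_3|^2}=-\frac{40}{27}\av{X^5}\av{\{Z,f\}^2}.
\end{align*}

The angular means follow recursively from \eqref{eq:ring} and
$\av{\Delta(Z^if^j)}=0$. For $E_0$, the numbers $5005\av{Z^k}$ for
$k=1,\dots,6$ are
\[
0,\quad1001,\quad286,\quad429,\quad260,\quad265,
\]
and $5005\av{a|\nabla b|^2}=84864$. For $E_1$ we have
\[
\begin{array}{c|cccccc}
Y&Zf&Z^3&f^3&Z^2f^2&Z^4f&Z^6\\\hline
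5005\av{Y}&2002&1144&1144&1144&832&640
\end{array}
\]
and
\begin{align*}
729\,\Psi&=450141640Z^6-577084080Z^4f+75004032Z^2f^2+184678400f^3,\\
9|\nabla b|^2&=4(-676Z^4+1508Z^2f-256f^2-576Z),\\
\{Z,f\}^2&=16(3Zf-Z^3-f^3-1).
\end{align*}
In particular $5005\av{a|\nabla b|^2}=206336$ and
$\av{\{Z,f\}^2}=-\frac{144}{35}$. The contributions to $W_6$ are listed in
Table \ref{tab:W6}. Its last line gives $W_6(E_0)=0$ and
\[
W_6(E_1)=\frac{1024\cdot81281200}{3\cdot45045^2}
=\frac{2^{14}\cdot29}{3^5\cdot11\cdot13}.
\]
The first value agrees with the known vanishing of the response for
axisymmetric tides \cite{CHSSW,KR}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|r|r|}\hline
 &E_0&E_1\\\hline
\frac{16}{45045}\av{\Psi}&-4210245&60783216\\
-\frac{1664}{45045}\av{a|\nabla b|^2}&-3723408&-9052992\\
-A_u&2987517&-50987300\\
-A_\eta&1840488&-154284\\
-A_\nu&3105648&67307760\\
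-A_\beta&0&13384800\\\hline
W_6&0&81281200\\\hline
\end{array}
\]
\caption{Contributions to $W_6$ in units of $1024/(3\cdot45045^2)$}
\label{tab:W6}
\end{table}

\end{document}
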